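# SureBlock over the whole Besov scale: exact regret and minimax constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SureBlock estimator of Cai and Zhou selects the block size and threshold of a blockwise James–Stein rule by Stein's unbiased risk estimate. We show that it attains the minimax block thresholding risk over every Besov body $B^\alpha_{p,q}(M)$ on which uniformly consistent estimation from equispaced data is possible. In fact it matches the block thresholding oracle at each function in the body, and the noise level may be estimated. Its maximum risk is asymptotically at most twice the minimax risk, is determined exactly for $p\ge2$, and is asymptotically minimax if and only if $p=2$. For a $d$-dimensional normal mean, its worst-case regret is asymptotic to $d^{-1/2}\log_2^{3/2}d$.

## 1. Introduction

Suppose that a function $f$ on $[0,1]$ is observed through
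$$y_i=f(i/n)+\sigma z_i,\qquad i=1,\dots,n,\tag{1}$$
with independent $N(0,1)$ errors $z_i$, and is to be recovered under integrated squared error.

The accuracy of a wavelet thresholding estimator depends on how it is tuned. Donoho and Johnstone (1995) chose a soft threshold at each resolution level by minimizing Stein's unbiased risk estimate (SURE), and Johnstone (1999) extended their analysis to correlated noise. Cai (1999) shrank coefficients in blocks of fixed length. The SureBlock procedure of Cai and Zhou (2009) lets SURE choose both the block length and the threshold.

The main theorem of Cai and Zhou states that SureBlock attains the minimax block thresholding risk over $B^\alpha_{p,q}(M)$ when $\sigma$ is known and
$$p,q\ge1,\qquad \alpha>4\Big(\frac1p-\frac12\Big)_++\frac12,\qquad \frac{2\alpha^2-1/6}{1+2\alpha}>\frac1p.\tag{2}$$
In this range they bound the asymptotic ratio to the minimax risk by $1$ for $p=q=2$, by $1.25$ for $p,q\ge2$, and by an unspecified constant $G(p\wedge q)$ in general. Their main tool is an oracle inequality with remainder $d^{-1/4}(\log d)^{5/2}$ in dimension $d$.

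Results over wide ranges are available for other procedures. Johnstone and Silverman (2005) obtained optimal rates for empirical Bayes thresholds. Zhang (2005) constructed a general empirical Bayes estimator that is exactly adaptive minimax over all compact Besov bodies in white noise. Jiang and Zhang (2013) showed that false discovery rate thresholds match the best soft threshold for sparse means. The oracles in the last two papers act on single coordinates, and their risk can far exceed that of a block rule when large coefficients cluster. Bellec and Zhang (2021) studied SURE selection among general Lipschitz estimators, where the remainder can grow as a power of the dimension.

We leave SureBlock unchanged and obtain three results.

1. **The whole range.** Condition (2) can be replaced by "$\alpha>1/p$, or $\alpha=1/p$ and $q\le1$," with $0<p,q\le\infty$. Outside this range no estimator is uniformly consistent. For $p=1,2,\infty$, the lower limits on $\alpha$ fall from $5/2,\ 0.88,\ 1/2$ to $1,\ 1/2,\ 0$. The comparison with the oracle holds function by function, and $\sigma$ may be estimated.
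2. **The constants.** For $p\ge2$ and all $q$ we find the exact asymptotic maximum risk. For $p<2$ we replace $G(p\wedge q)$ by $2$. SureBlock is sharp minimax precisely when $p=2$.
3. **The exact regret.** The smallest valid remainder in the oracle inequality is $(1+o(1))d^{-1/2}\log_2^{3/2}d$. It comes from the preliminary test for sparsity. The SURE step costs only $O(\log d)$ in root total risk.

We do not determine the best constant for $p<2$.

Section 2 treats the normal mean problem, and Section 3 recalls the wavelet estimator. Section 4 states the results for Besov bodies. All proofs are in Section 5.

## 2. Estimation of a normal mean

Let $x=\theta+z$ with $z\sim N(0,I_d)$ and $d\ge2$. Write $R(\hat\theta,\theta)=d^{-1}E\|\hat\theta-\theta\|^2$.

### 2.1. The SureBlock procedure

For an integer $1\le L\le\sqrt d$, cut the coordinates into consecutive blocks $x_b$ of length $L$. The last block may be shorter, and $\ell_b$ denotes the length of block $b$. Put
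$$S_b=\|x_b\|^2,\qquad w_b=(1-\lambda/S_b)_+,\qquad \hat\theta_b(\lambda,L)=w_bx_b .$$
The unbiased risk estimate of Stein (1981) is
$$\mathrm{SURE}(x,\lambda,L)=\|x-\hat\theta(\lambda,L)\|^2+2\,\mathrm{df}-d,\qquad \mathrm{df}=\sum_b\{(\ell_b-2)w_b+2I(S_b>\lambda)\}.$$
Let $\hat\theta^S$ use a pair $(\lambda,L)$ minimizing SURE subject to $(L-2)_+\le\lambda\le2L\log d$. Set $\gamma_d=d^{-1/2}\log_2^{3/2}d$. The SureBlock estimator is
$$\hat\theta^*=\begin{cases}\hat\theta(2\log d,1),&\|x\|^2\le d(1+\gamma_d),\\ \hat\theta^S,&\text{otherwise.}\end{cases}$$
If $d$ is a power of two, one may instead admit only divisors $L$ of $d$, both here and in the oracle. The proofs are the same, with $\lfloor\sqrt d\rfloor$ replaced by the largest admissible $L$.

### 2.2. Oracle inequalities

Let $r(\lambda,L)=E\|\hat\theta(\lambda,L)-\theta\|^2$ and
$$\mathcal R(\theta)=d\,R_{block.oracle}(\theta)=\inf\{r(\lambda,L):\ \lambda\ge(L-2)_+,\ 1\le L\le\sqrt d\}.$$
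Clearly $\mathcal R(\theta)\le d\wedge\|\theta\|^2$.

**Theorem 1.** (a) *There is an absolute constant $C$ such that, for all $\theta\in\mathbb R^d$,*
$$\big|R(\hat\theta^S,\theta)^{1/2}-R_{block.oracle}(\theta)^{1/2}\big|\le Cd^{-1/2}\log d .$$

(b) *As $d\to\infty$,*
$$\sup_{\theta\in\mathbb R^d}\{R(\hat\theta^*,\theta)-R_{block.oracle}(\theta)\}=d^{-1/2}\log_2^{3/2}d+O(d^{-1/2}\log d).$$

By part (a), the ratio of the risk of $\hat\theta^S$ to the oracle risk tends to one whenever $\mathcal R(\theta)/\log^2d\to\infty$. This includes very sparse means.

To handle an estimated noise level we need a version that holds sample by sample. For $s>0$ let $\hat\theta^S_s=s\hat\theta^S(x/s)$ and $\hat\theta^*_s=s\hat\theta^*(x/s)$. With $C$ a large absolute constant, put
$$Q(\theta)=\sum_i\theta_i^2\wedge(1+2\log d),\qquad H_s(\theta)=Q(\theta)\wedge\{d\gamma_d+C\sqrt{d\log d}+C|s-1|d\}.$$

**Proposition 1.** *For each $\theta$ there is a random variable $\Xi\ge0$ with $E\Xi^2\le C\log^2d$ such that the following hold for all $s>0$, where $\Xi_s=\Xi+C|s-1|\sqrt{d\log d}$:*
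$$\big|\,\|\hat\theta^S_s-\theta\|-\mathcal R(\theta)^{1/2}\big|\le\Xi_s,$$
$$\mathcal R(\theta)^{1/2}-\Xi_s\le\|\hat\theta^*_s-\theta\|\le\{\mathcal R(\theta)\vee H_s(\theta)\}^{1/2}+\Xi_s .$$

## 3. The SureBlock procedure for wavelet regression

Let $\phi$ and $\psi$ be compactly supported, continuously differentiable orthonormal father and mother wavelets, with $\int\phi=1$. We use the periodized basis with a fixed coarsest level $j_0\ge1$. The father coefficients of $f$ form the vector $\xi$, and its wavelet coefficients at level $j$ form $\theta_j\in\mathbb R^{2^j}$.

Let $n=2^J$ and $\epsilon=\sigma/\sqrt n$. The discrete wavelet transform of $(n^{-1/2}y_i)$ gives the coefficients of
$$\tilde f=\sum_{k=1}^n n^{-1/2}f(k/n)\phi_{J,k}$$
plus independent $N(0,\epsilon^2)$ errors. At level $j$, denote the coefficients of $\tilde f$ by $\tilde\theta_j$ and their noisy versions by $\tilde y_j$.

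The estimator $\hat f^*$ keeps the empirical father coefficients and discards the levels $j\ge J$. For $j_0\le j<J$ it estimates $\theta_j$ by $\hat\epsilon\,\hat\theta^*(\tilde y_j/\hat\epsilon)$. We allow either $\hat\epsilon=\epsilon$ or the usual median estimate
$$\hat\epsilon=\operatorname{median}_k|\tilde y_{J-1,k}|\big/\Phi^{-1}(3/4).$$
All results below hold for both choices. They also hold with $\hat\theta^S$ in place of $\hat\theta^*$.

## 4. Theoretical properties of SureBlock

For $\alpha,M>0$ and $0<p,q\le\infty$, let $B=B^\alpha_{p,q}(M)$ be the set of continuous periodic functions with
$$\|\xi\|_p+\big\|\big(2^{j(\alpha+1/2-1/p)}\|\theta_j\|_p\big)_{j\ge j_0}\big\|_q\le M .$$
Let $R^*(B)$ be the minimax risk in (1) when $\sigma$ is known, and put $\bar R(B)=\sup_{f\in B}E\|\hat f^*-f\|_2^2$.

Write $\mu_j=\theta_j/\epsilon$. The oracle risk of $f$ and the minimax block thresholding risk are
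$$R_o(f)=\epsilon^2\sum_{j\ge j_0}\mathcal R(\mu_j),\qquad R_T^*(B)=\inf_{\lambda_j\ge0,\ L_j\le2^{j/2}}\ \sup_{f\in B}\ \epsilon^2\sum_{j\ge j_0}r(\lambda_j,L_j),$$
where the $j$th term of the last sum is evaluated at the mean $\mu_j$. Our only condition is
$$\alpha>1/p,\qquad\text{or}\qquad \alpha=1/p\ \text{ and }\ q\le1.\tag{3}$$

**Theorem 2.** (a) *Under (3) there is $c=c(\alpha,p)>0$ such that*
$$\sup_{f\in B}\big|E\|\hat f^*-f\|_2^2-R_o(f)\big|=O\big(n^{-2\alpha/(1+2\alpha)-c}\big).$$

(b) *Under (3), $\bar R(B)\le R_T^*(B)(1+o(1))$.*

(c) *If (3) fails, then $R^*(B)$ is bounded away from zero.*

We next compare SureBlock with all estimators. For a distribution $F$ on $\mathbb R$, let $|F|_p=(\int|\mu|^pdF)^{1/p}$, with the usual meaning for $p=\infty$. Let $b(F)$ be the Bayes risk for estimating $\mu\sim F$ from one $N(\mu,1)$ observation. Define $\beta_p(\eta)=\sup\{b(F):|F|_p\le\eta\}$ and
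$$V_n(p)=\sup\Big\{\epsilon^2\sum_{j\ge j_0}2^j\beta_p(\eta_j):\ \big\|(\epsilon2^{j(\alpha+1/2)}\eta_j)_j\big\|_q\le M\Big\}.$$
Recall that $\beta_2(\eta)=\eta^2/(1+\eta^2)$.

**Theorem 3.** *Under (3), $R^*(B)\sim V_n(p)\asymp n^{-2\alpha/(1+2\alpha)}$, and the following hold.*

(i) *If $p\ge2$, then $\bar R(B)\sim V_n(2)$. Hence $\bar R(B)\le(1.25+o(1))R^*(B)$, and $\bar R(B)\sim R^*(B)$ when $p=2$.*

(ii) *If $p<2$, then $\bar R(B)\le(2+o(1))R^*(B)$.*

(iii) *If $p\ne2$, then $\liminf_n\bar R(B)/R^*(B)>1$.*

The Bayes description of $R^*(B)$ goes back to Donoho and Johnstone (1998) for $q\ge p$ and to Zhang (2005) for general $q$, both in white noise. Donoho and Johnstone (1999) treated sampled data. We verify it below in the range (3).

Part (ii) comes from a nonasymptotic bound for the nonnegative garrote $(1-\lambda/x^2)_+x$. Denote its risk at $\mu$ by $\rho_\lambda(\mu)$.

**Proposition 2.** *For every $0<p\le2$ and $\eta>0$ there is $\lambda\ge0$ such that*
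$$\sup_{|G|_p\le\eta}\int\rho_\lambda\,dG\le2\beta_p(\eta).$$

Condition (3) is imposed by sampling. Without sampling, the results extend to every body that is compact in $L^2$.

**Theorem 4.** *Suppose that all coefficients of $f$ are observed with independent $N(0,\epsilon^2)$ errors, with $\epsilon$ known. Drop continuity from the definition of $B$, and apply SureBlock at the levels $j<J=\lceil\log^2n\rceil$. Then Theorem 2(a), (b) and Theorem 3 hold for all $\alpha>(1/p-1/2)_+$ and $0<p,q\le\infty$.*

## 5. Proofs

The positive constants $c,C$ may change from line to line. They are absolute in Sections 5.1–5.2. Later they may depend on $\alpha,p,q,M,\sigma$ and the basis. We write $\varphi$ for the standard normal density and $\bar\Phi=1-\Phi$.

### 5.1. Notation and preparatory results

Consider one block of length $\ell$, and drop its subscript. On $\{S>\lambda\}$ the Jacobian of $x\mapsto wx$ is symmetric, with eigenvalues $w$ (repeated $\ell-1$ times) and $2-w$. Thus $x\mapsto wx$ is 2-Lipschitz and $x\mapsto x-wx$ is 1-Lipschitz. The second fact shows that $\mathcal R^{1/2}$ is 1-Lipschitz in $\theta$. So is $Q^{1/2}$.

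The contribution of the block to SURE is
$$u_\lambda(S)=(S-\ell)I(S\le\lambda)+\{\ell+\lambda(\lambda-2\ell+4)/S\}I(S>\lambda)\le\lambda+\ell+2 .$$
We may take $S$ to be $\chi^2_\nu$ given $\nu=\ell+2K$, where $K$ is Poisson with mean $\|\theta\|^2/2$. The risk of the block is therefore a Poisson average of $U_\nu(\lambda)=Eu_\lambda(\chi^2_\nu)$. If $g_\nu$ is the $\chi^2_\nu$ density, then
$$U_\nu'(\lambda)=2(\lambda-\ell+2)\int_\lambda^\infty y^{-1}g_\nu(y)\,dy-4g_\nu(\lambda).\tag{4}$$

For $\lambda=\ell-2>0$ the block risk is at most $2+\ell\|\theta\|^2/(\ell+\|\theta\|^2)$ [Donoho and Johnstone (1995), Theorem 5]. Take $L=\lfloor\sqrt d\rfloor$ and $\lambda=(L-2)_+$, and bound the risk of a short block by $\lambda+L+2$. This gives
$$\mathcal R(\theta)\le\sum_b\frac{\ell_b\|\theta_b\|^2}{\ell_b+\|\theta_b\|^2}+C\sqrt d.\tag{5}$$

**Lemma 1.** *Let $a_\lambda=\rho_\lambda(0)$. Then $a_\lambda e^{\lambda/2}$ is nonincreasing and at most one. For $\lambda\ge1$, we have $\rho_\lambda(\mu)\le a_\lambda+\mu^2$ and $\rho_\lambda(\mu)\le h_\lambda(\mu^2)$, where*
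$$h_\lambda(v)=1+\lambda-e^{-v/2}\{1+\lambda-a_\lambda+(\lambda-1+a_\lambda)v/2\}.$$
*In particular,*
$$\rho_\lambda(\mu)\le a_\lambda+\mu^2\wedge(1+\lambda).\tag{6}$$

*Proof.* The first claim follows from $a_0=1$ and
$$a_\lambda e^{\lambda/2}=(2\pi)^{-1/2}\int_0^\infty y^2(\lambda+y)^{-3/2}e^{-y/2}dy .$$

Now let $\ell=1$, $S=x^2$ and $k(x)=x^{-1}(x^4+2x^2-\lambda^2-2\lambda)I(x^2>\lambda)$. The function $k$ is continuous, and
$$k'-xk=(1+S)\{u_\lambda(S)-S+1\}\quad\text{a.e.}$$
Integration against $\varphi$ gives $U_1+U_3=2$, so $U_3=2-a_\lambda$.

Put $T(S)=u_\lambda(S)-a_\lambda-(1-a_\lambda)(S-1)$. Then $E_0T=E_0[ST]=0$. The function $T$ starts negative, increases on $[0,\lambda]$, jumps up, and then decreases to $-\infty$. So it is positive exactly on a bounded interval. Let $l(S)$ be the secant of the convex function $\cosh(\mu\sqrt S)$ through the endpoints of this interval. Then
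$$e^{\mu^2/2}E_\mu T=E_0\big[T(S)\{\cosh(\mu\sqrt S)-l(S)\}\big]\le0 .$$
Thus $\rho_\lambda(\mu)\le a_\lambda+(1-a_\lambda)\mu^2$.

Finally, $u_\lambda(S)-1-\lambda$ is negative for $S\le\lambda$ and equals $\lambda(\lambda+2-S)/S$ otherwise. We have $\int_\lambda^\infty(\lambda+2-y)e^{-y/2}dy=0$, and $y^{\nu/2-2}$ is increasing for $\nu\ge5$. Hence $U_\nu\le1+\lambda$ for $\nu\ge5$. Poisson averaging gives the bound $h_\lambda$. ∎

**Lemma 2.** *If $\lambda\ge2L\log d$, then $r(2L\log d,L)\le r(\lambda,L)+C\log^2d$.*

*Proof.* We may assume that $d$ is large. For $\nu\ge2\ell+4$, Bernoulli's inequality gives
$$\int_\lambda^\infty\frac{g_\nu(y)}y\,dy=\frac{g_\nu(\lambda)}\lambda\int_0^\infty\Big(1+\frac y\lambda\Big)^{\nu/2-2}e^{-y/2}dy\ge\frac{2g_\nu(\lambda)}\lambda\Big(1+\frac{2\ell}\lambda\Big).$$
By (4), $U_\nu'\ge0$ for these $\nu$ when $\lambda\ge2\ell$. For smaller $\nu$ use $U_\nu'\ge-4g_\nu$. The total decrease in risk is therefore at most $4dP(\chi^2_{2L+3}>2L\log d)$.

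For $L=1$ this is $O(\log^{3/2}d)$. For $L\ge2$, Chernoff's bound for $\chi^2_{4L}$ shows that the probability is at most $\{(e\log d/2)^2/d\}^L\le1/d$. ∎

The next lemma is the key step. It controls the fluctuations of SURE by the risk itself, uniformly in the block length.

**Lemma 3.** *For one block let $\mathbf e=wx-\theta$, $r=E\|\mathbf e\|^2$ and $W=\langle z,\mathbf e\rangle-\mathrm{df}$. For all $\lambda\ge0$, $u\ge1$ and $|\tau|\le c/u$,*
$$\log Ee^{\tau W}\le C\tau^2(ur+e^{-u}).$$

*Proof.* We first show that $P_\lambda=P(S>\lambda)$ satisfies
$$P_\lambda\le Cur+e^{-u}.\tag{7}$$
Suppose $P_\lambda>e^{-u}$, and let $Y=(\sqrt S-\sqrt{\nu-1})_+$. Gaussian concentration, given $\nu$, yields $P(Y>1+y)\le e^{-y^2/2}$. The $\chi_\nu$ density $f_\nu$ satisfies
$$-f_\nu'(t)=\{t-(\nu-1)/t\}f_\nu(t)\le2(t-\sqrt{\nu-1})_+f_\nu(t).$$
Integrate and average over $\nu$. On $(\sqrt\lambda,\infty)$, the density of $\sqrt S$ is then at most
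$$2E[Y;S>\lambda]\le2(1+\sqrt{2u})P_\lambda+2e^{-u}\le C\sqrt u\,P_\lambda .$$
On this interval $\|wx\|=\sqrt S-\lambda/\sqrt S$ has slope at least one as a function of $\sqrt S$. The event $\{S>\lambda,\ \|\mathbf e\|\le h\}$ therefore confines $\sqrt S$ to an interval of length $2h$. For $h=c/\sqrt u$ it has probability at most $P_\lambda/2$. Hence $r\ge h^2P_\lambda/2$, which proves (7).

Next we bound the variance. For a Lipschitz field $\mathbf e(z)$, Stein's identity gives $EW=0$. Its second order form [Bellec and Zhang (2021), Theorem 2.1] gives $EW^2=E\|\mathbf e\|^2+E\operatorname{tr}\{(\nabla\mathbf e)^2\}$. Thus
$$EW^2\le r+(\ell-1)Ew^2+4P_\lambda .$$
Rotate so that $\theta$ lies on the positive first axis, and write $z=(z_1,z_\perp)$. Given $z_1$, the factor $w$ is nondecreasing in $\|z_\perp\|$. So $r\ge E[w^2\|z_\perp\|^2]\ge(\ell-1)Ew^2$. With (7), this yields
$$EW^2\le C(ur+e^{-u}).\tag{8}$$

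For the tails, write
$$W=w(\|z\|^2-\ell)-(1-w)\|\theta\|z_1-2(1-w)I(S>\lambda).$$
Both $w\|z\|$ and $(1-w)\|\theta\|$ are at most $\|\mathbf e\|+|z_1|$. With $\zeta=\|z\|-\sqrt\ell$ we have $\|z\|^2-\ell=2\zeta\|z\|-\zeta^2$. Therefore
$$|W|\le\sqrt r\,Z+2Z^2,\qquad Z=2+2|\zeta|+|z_1|+(\|\mathbf e\|-\sqrt r)_+ .$$
Gaussian concentration gives $Ee^{c_0Z^2}\le C$ for an absolute $c_0>0$.

Now use $Ee^{\tau W}\le1+\tau^2E[W^2e^{|\tau W|}]$. If $r\ge1$, then $W^2\le9rZ^4$ and $|\tau W|\le\tau^2r/c_0+c_0Z^2/2$. The right side is then at most $1+C\tau^2re^{C\tau^2r}\le e^{2C\tau^2r}$.

If $r<1$, then $|W|\le3Z^2$. On $\{Z^2\le2u/c_0\}$ the factor $e^{|\tau W|}$ is bounded, and (8) applies. The complement contributes at most $Ce^{-u}$ to the expectation. ∎

From now on $W=W(\lambda,L)$ is summed over the blocks, $r=r(\lambda,L)$, and $D=\|\hat\theta(\lambda,L)-\theta\|^2$.

**Lemma 4.** *There is an event $\Omega$ with $P(\Omega^c)\le Cd^{-4}$ on which*
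$$\big|\|z\|^2-d\big|\le C\sqrt{d\log d},\qquad|\langle z,\theta\rangle|\le C\|\theta\|\sqrt{\log d},$$
*and, for all $L\le\sqrt d$ and $0\le\lambda\le5L\log d$,*
$$|\sqrt D-\sqrt r|\le C\sqrt{\log d},\qquad|W|\le C(\sqrt r+\log d)\log d.\tag{9}$$

*Proof.* The first two bounds are standard. Let $u=12\log d$, and fix $(\lambda,L)$. Independence of the blocks and Lemma 3 give $\log Ee^{\tau W}\le C\tau^2(ur+1)$. Apply Markov's inequality with $\tau=\pm c/(\sqrt r+u)$, and apply Gaussian concentration to the 2-Lipschitz function $\sqrt D$. This proves (9) with probability at least $1-Ce^{-u}$.

Take a union bound over $L$ and over a grid of mesh $d^{-7}$ for $t=\sqrt\lambda$. There are $O(d^8)$ pairs. Require also that $\min_i|x_i|\ge d^{-5}$, which fails with probability at most $d^{-4}$.

It remains to interpolate. For each block, $\|\partial_t\hat\theta_b\|\le2$ and $|\partial_tw_b|\le2d^5$. So $\sqrt D$ and $\sqrt r$ are $2\sqrt d$-Lipschitz in $t$. Also $W$ is the sum of a $Cd^6$-Lipschitz function and the monotone function $-2\sum_bI(S_b>t^2)$. Up to $C/d$, it lies between its values at the two neighboring grid points. ∎

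### 5.2. Proofs of Proposition 1 and Theorem 1

*Proof of Proposition 1.* Take $\Xi=C\log d+(\|z\|+C\sqrt{d\log d})I(\Omega^c)$. Both estimators have the form $\hat\theta(s^2\lambda,L)$ with $(\lambda,L)$ in the search range. There are at most $2d/L$ blocks, so
$$\|\hat\theta(s^2\lambda,L)-\hat\theta(\lambda,L)\|\le4|s-1|\sqrt{d\log d}.\tag{10}$$
The case $s=0$ of (10) gives $\|\hat\theta(\lambda,L)-\theta\|\le\|z\|+4\sqrt{d\log d}$. Since $\mathcal R\le d$, all claims follow on $\Omega^c$, and also when $|s-1|>1/2$.

Assume now that $\Omega$ holds and $|s-1|\le1/2$. The lower bounds follow from (9) and (10). For the upper bounds, expansion gives
$$s^2\,\mathrm{SURE}(x/s,\lambda,L)=\|z\|^2-s^2d+D-2s^2W+2(s^2-1)\langle z,\hat\theta-\theta\rangle,$$
where the right side is evaluated at $(s^2\lambda,L)$. Put $h=\log d+|s-1|\sqrt d$. By Lemma 4, the last two terms are at most $Ch(\sqrt D+h)$ in absolute value. Hence the loss $D_1$ of the minimizer and the loss $D_2$ of any competitor satisfy
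$$D_1\le D_2+Ch(\sqrt{D_1}+\sqrt{D_2}+2h).$$
It follows that $\sqrt{D_1}\le\sqrt{D_2}+Ch$. By Lemma 2, some pair in the search range has $r\le\mathcal R+C\log^2d$. Applying (9) and (10) to that pair proves the bound for $\hat\theta^S_s$.

Finally suppose that $\|x\|^2\le s^2d(1+\gamma_d)$. The first two bounds of Lemma 4 give $\|\theta\|^2\le Cd$, and then
$$\|\theta\|^2\le d\gamma_d+C\sqrt{d\log d}+C|s-1|d .$$
So $H_s=Q$ in this case. By (6), $r(2\log d,1)\le1+Q$. Another use of (9) and (10) finishes the proof. ∎

*Proof of Theorem 1.* Part (a) follows from Proposition 1 with $s=1$ and Minkowski's inequality. In the same way,
$$E\|\hat\theta^*-\theta\|^2\le\{(\mathcal R\vee H_1)^{1/2}+C\log d\}^2\le\mathcal R+d\gamma_d+C\sqrt d\log d .$$

For the lower bound in (b), let $k=\lceil\sqrt d\log d\rceil$. Let the first $k$ coordinates of $\theta$ be equal and the others zero, with $\|\theta\|^2=d\gamma_d-\sqrt d\log d$. By (5), $\mathcal R(\theta)\le k+C\sqrt d$.

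By Chebyshev's inequality, $\|x\|^2\le d(1+\gamma_d)$ with probability $1-O(\log^{-2}d)$. Since $\theta_i^2=O(\sqrt{\log d})$, we also have $P(x_i^2>2\log d)=O(d^{-1/2})$. Each coordinate is thus estimated by zero with probability $1-O(\log^{-2}d)$. Therefore $E\|\hat\theta^*-\theta\|^2\ge d\gamma_d-C\sqrt d\log d$. ∎

### 5.3. Proof of Theorem 2

Put $N=n^{1/(1+2\alpha)}$, so that $\epsilon^2N\asymp n^{-2\alpha/(1+2\alpha)}$. Let $\tilde\mu_j=\tilde\theta_j/\epsilon$, $\Delta=\|\tilde f-f\|_2/\epsilon$ and $s=\hat\epsilon/\epsilon$.

**Lemma 5.** *Under (3), $\Delta^2+nE(s-1)^2\le CN^{1-c}$ uniformly over $B$.*

*Proof.* Let $g=\sum_k\theta_{j,k}\psi_{j,k}$, and define $\tilde g$ in the same way as $\tilde f$. Suppose first that $j<J$. Since $\sum_k\phi(\cdot-k)=1$, we have $|\tilde g(t)-g(t)|\le Cn^{-1}\sup_{|v-t|\le C/n}|g'(v)|$. Compact support then gives
$$\|\tilde g-g\|_2\le C2^jn^{-1}\|\theta_j\|_2.\tag{11}$$
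The father terms are treated in the same way.

If $j\ge J$, each design point meets $O(1)$ wavelets of level $j$, and each wavelet meets $O(1)$ design points. Only $O(n)$ coefficients are involved, so
$$\|\tilde g\|_2=\Big\{n^{-1}\sum_kg(k/n)^2\Big\}^{1/2}\le C2^{j/2}n^{-1/2+(1/2-1/p)_+}\|\theta_j\|_p .$$
Condition (3) gives $\sum_{j\ge J}2^{j/2}\|\theta_j\|_p\le Cn^{1/p-\alpha}$. In particular, the wavelet series converges uniformly. Also $\|\theta_j\|_2\le M2^{-j\alpha'}$, where $\alpha'=\alpha-(1/p-1/2)_+$. Summing over levels, we get
$$\|\tilde f-f\|_2\le Cn^{-(\alpha'\wedge1)}\log n .$$
Under (3), either $\alpha'=\alpha$ or $\alpha'\ge1/2$. Hence $\alpha'\wedge1>\alpha/(1+2\alpha)$. This bounds both $\Delta^2$ and $\|\tilde\mu_{J-1}\|^2$ by $CN^{1-c}$.

For the median estimate, let $v=2\|\tilde\mu_{J-1}\|^2/n=o(1)$. The average distribution function of the variables $|\tilde y_{J-1,k}|/\epsilon$ is within $\sqrt v$ of that of $|z_1|$. Hoeffding's inequality on either side of $\Phi^{-1}(3/4)$ gives $(s-1)^2\le C(v+n^{-1}\log n)$ with probability at least $1-2n^{-2}$. The squared median is at most twice the mean square, so $Es^4\le C$. By the Cauchy–Schwarz inequality, $nE(s-1)^2\le C(nv+\log n)$. ∎

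*Part (a).* Let $G_j$ be the empirical distribution of the coordinates of $\mu_j$. The Besov constraint on the wavelet coefficients reads $\|(\epsilon2^{j(\alpha+1/2)}|G_j|_p)_j\|_q\le M$. In particular,
$$|G_j|_p\le C(N/2^j)^{\alpha+1/2}.\tag{12}$$
Define $\kappa>0$ by $1+2\kappa=(p\wedge2)(\alpha+1/2)$. Any distribution $G_j$ satisfying (12) obeys
$$\int\mu^2\wedge(1+\lambda)\,dG_j\le C(1+\lambda)(N/2^j)^{1+2\kappa}.$$
Thus $Q(\mu_j)\le CjN(N/2^j)^{2\kappa}$. Now take $\lambda=0$ if $2^j\le N$. Otherwise use (6) with $\lambda=1+2(1+2\kappa)\log(2^j/N)$. This gives
$$2^j\inf_\lambda\int\rho_\lambda\,dG_j\le CN\min\{2^j/N,\ (N/2^j)^\kappa\}.\tag{13}$$
The left side bounds both $\mathcal R(\mu_j)$ and $2^jb(G_j)$. In particular, $R_o(f)\le C\epsilon^2N$.

Let $\epsilon\hat\mu_j$ be the estimate of $\theta_j$. Apply Proposition 1 at $\tilde\mu_j$, and use $\sum_{j<J}\|\tilde\mu_j-\mu_j\|^2\le\Delta^2$ and the Lipschitz property of $\mathcal R^{1/2}$. We obtain
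$$\sum_{j<J}E\{\|\hat\mu_j-\mu_j\|-\mathcal R(\mu_j)^{1/2}\}^2\le C\Big\{\Delta^2+J^3+nJE(s-1)^2+\sum_{j<J}EH_s(\tilde\mu_j)\Big\}.\tag{14}$$

Fix $0<\delta<\alpha\wedge1$. Lemma 5 gives $E|s-1|\le CN^{-\alpha}$. So the levels with $2^j\le N^{1+\delta}$ contribute at most $C(N^{(1+\delta)/2}\log^{3/2}n+N^{1+\delta-\alpha})$ to the last sum. At the other levels use
$$H_s(\tilde\mu_j)\le2Q(\mu_j)+2\|\tilde\mu_j-\mu_j\|^2 .$$
Their contribution is at most $CN^{1-2\kappa\delta}\log n+2\Delta^2$. Hence (14) is $O(N^{1-c})$.

The father coefficients and the levels $j\ge J$ contribute $O(\epsilon^2(1+\Delta^2))$ to the risk and to $R_o(f)$. Part (a) now follows from Minkowski's inequality and $R_o(f)\le C\epsilon^2N$.

*Part (b).* If $\lambda<L-2$, then by (4) raising $\lambda$ to $L-2$ lowers the risk of every full block. A short block then has risk at most $2L$. Thus $\mathcal R(\mu_j)\le r(\lambda_j,L_j)+2^{1+j/2}$ for all $\lambda_j\ge0$.

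Use this bound for $2^j\le N^{3/2}$, and use (13) at the other levels. We get $\sup_BR_o\le R_T^*(B)+o(\epsilon^2N)$. Part (b) follows from (a) and the bound $R^*(B)\ge c\epsilon^2N$, which is proved independently in Steps 1–2 of Section 5.5.

*Part (c).* There is an integer $m$ with $\psi(m)\ne0$. Otherwise every $\psi_{j,k}$ would vanish at zero, and we would have $|f(0)|\le C\|f\|_2$ for all smooth periodic $f$.

Fix $n$. For large $j$, the function
$$g_j=\psi(m)^{-1}2^{-j/2}\sum_{k=1}^n\psi_{j,\,k2^{j-J}-m}$$
equals one at every design point. So does $g=K^{-1}\sum_{j=K+1}^{2K}g_j$ for large $K$. The Besov norm of $g$ is at most $Cn^{1/p}K^{1/q-1}2^{K(\alpha-1/p)}$. When (3) fails, this tends to zero as $K\to\infty$.

Thus $c(1-g)\in B$ for some $c>0$ independent of $n$. This function produces the same data as zero. Its $L^2$ norm is at least $c$, since $\int g=0$. Hence $R^*(B)\ge c^2/4$. ∎

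### 5.4. Proof of Proposition 2

As in Donoho and Johnstone (1994), we use three-point priors. Let $F$ put mass $1-\omega$ at zero and $\omega/2$ at each of $\pm m$. Write
$$\omega=\frac2{2+e^{m^2/2+y}},\qquad v=\omega m^2 .$$
If $\eta^p=\omega m^p$, then $\beta_p(\eta)\ge b(F)$. Moreover, every $G$ with $|G|_p\le\eta$ satisfies
$$\int\mu^2\wedge m^2\,dG\le m^{2-p}\eta^p=v.\tag{15}$$

Let $\delta_F$ be the Bayes rule and $f_F$ the marginal density. For $x>0$,
$$\delta_F(x)^2f_F(x)\le\frac{\{\omega m\varphi(x-m)/2\}^2}{(1-\omega)\varphi(x)+\omega\varphi(x-m)/2}=\frac v2\cdot\frac{\varphi(x-m)}{1+e^{y-m(x-m)}} .$$
Since $b(F)=v-\int\delta_F^2f_F$, it follows that
$$b(F)\ge v\,P(T_m\le y),\qquad T_m=\Lambda+mz_1,\tag{16}$$
where $\Lambda$ is standard logistic and independent of $z_1$. Since $E\Lambda^2=\pi^2/3$, Jensen's inequality gives
$$P(|T_m|\le1)\ge\pi_m:=\sqrt{2/\pi}\,m^{-1}\exp\{-(1+\pi^2)/(6m^2)\},\qquad\pi_2>0.2536 .$$

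We also need three values of $a_\lambda$. With $t=\sqrt\lambda$, direct integration gives
$$a_\lambda=2\{(t+t^3)\varphi(t)-(t^4+2t^2-1)\bar\Phi(t)\}.$$
To four decimals, $a_1=0.3333$, $a_2=0.1442$ and $a_3=0.0677$.

*Small $\eta$.* Take $y=1$, $m\ge2$ and $\lambda=m^2-1$. By (6) and (15), the garrote risk is at most $a_\lambda+v$. By (16), $2b(F)\ge v+v\pi_m$. So it suffices to show that $a_\lambda\le v\pi_m$.

After multiplication by $e^{m^2/2}$, the left side is nonincreasing in $m$ and the right side is increasing. At $m=2$ we have $a_3<0.068<0.091<v\pi_2$. This settles all $\eta$ with $\eta^p\le2^p\cdot2/(2+e^3)$.

*Intermediate $\eta$.* Fix $m=2$, and let $\omega$ run from $2/(2+e^3)$ to $1/3$. The density of $T_2$ is symmetric and unimodal. Its maximum is
$$\tfrac14E\operatorname{sech}^2z_1\le\tfrac14E(1+z_1^2)^{-1}=\bar\Phi(1)/\{4\varphi(1)\}<0.164 .$$
So $P(T_2\le y)\ge1/2-0.164|y|$.

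The function $h_\lambda$ is concave when $\lambda\ge1$ and $\lambda+3a_\lambda\le3$, and hence for $\lambda=1,2$. The tangents to $h_2$ at $1/2$ and to $h_1$ at $1$ give
$$h_2(v)\le l_2(v):=0.165+0.78v,\qquad h_1(v)\le l_1(v):=0.44+0.46v .$$
Also $h_\lambda\le1+\lambda\le l_\lambda(4)$. Thus $\rho_\lambda(\mu)\le l_\lambda(\mu^2\wedge4)$, and (15) yields $\int\rho_\lambda\,dG\le l_\lambda(v)$. From (16) we obtain the following bounds.

| $y$ | $v$ | $2b(F)\ge$ | $l_2(v)\le$ | $l_1(v)\le$ |
|---|---|---|---|---|
| $1$ | $8/(2+e^3)$ | $0.454$ | $0.448$ | |
| $0$ | $8/(2+e^2)$ | $0.852$ | $0.830$ | $0.832$ |
| $\log4-2$ | $4/3$ | $1.064$ | | $1.054$ |

The Bayes risk is concave in $\omega$, and hence in $v$. So $l_2\le2b(F)$ between the first two rows, and $l_1\le2b(F)$ between the last two.

*Large $\eta$.* If $\eta^p\ge2^p/3$, the last row gives $2\beta_p(\eta)>1$. Take $\lambda=0$. ∎

### 5.5. Proof of Theorem 3

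For any prior $F$, the Bayes rule $\delta_F(x)=x+f_F'(x)/f_F(x)$ is real analytic. Brown's (1971) identity gives
$$b(F)=E\{\delta_F(\mu+z_1)-\mu\}^2=1-\int(f_F')^2/f_F .$$
If $F_m\to F$ weakly, then $f_{F_m}$, $f_{F_m}'$ and $\delta_{F_m}$ converge locally uniformly. Fatou's lemma, applied to both expressions (with a Skorokhod coupling in the first), shows that $b$ is weakly continuous.

**Lemma 6.** *Let $p\ne2$. Suppose that $|F|_p<\infty$, that $b(F)=\beta_p(|F|_p)>0$, and that $F_m\to F$ weakly. There is $c>0$ such that, for all large $m$ and all $d\ge2$,*
$$E\sum_{k=1}^d\{\hat\theta^S_k-\delta_{F_m}(x_k)\}^2\ge cd$$
*when the means are drawn independently from $F_m$.*

*Proof.* We first show that $\delta_F$ is not a multiple of $x$. If it were, $F$ would be a nondegenerate centered normal law. This is impossible for $p=\infty$.

For finite $p\ne2$, there is $G$ with $|G|_p\le|F|_p$ and $|G|_2>|F|_2$. Take a point mass if $p>2$, and a rare large spike if $p<2$. The linear rule $\delta_F$ has risk larger than $b(F)$ under $G$. For $F^t=(1-t)F+tG$,
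$$b(F^t)\ge(1-t)b(F)+tE_G\{\delta_{F^t}(x)-\mu\}^2 .$$
By Fatou's lemma this exceeds $b(F)$ for small $t>0$, a contradiction.

Now consider the polynomial
$$\mathcal P(x_1,x_2,y_1,y_2)=y_1y_2\,(x_2y_1-x_1y_2)\,\{x_1(x_1-y_1)-x_2(x_2-y_2)\}.$$
For any $(\lambda,L)$, it vanishes at $(x_k,x_{k+1},\hat\theta_k,\hat\theta_{k+1})$ if $L=1$, or if $k$ and $k+1$ share a block. This happens for at least $(d-1)/2$ indices $k$.

On the other hand, substitute $y_i=\delta_F(x_i)$. Since $\delta_F$ is not a multiple of $x$, every factor becomes a nonzero analytic function. So $\mathcal P$ is bounded away from zero on a compact set $A\subset\mathbb R^2$ of $f_F\otimes f_F$-probability greater than $0.9$.

For large $m$, the set $A$ also has probability greater than $0.9$ under $f_{F_m}\otimes f_{F_m}$. By uniform continuity there is $c_1>0$ with the following property. For large $m$ and $(x_1,x_2)\in A$, the point $(\delta_{F_m}(x_1),\delta_{F_m}(x_2))$ is at distance at least $c_1$ from the zero set of $\mathcal P(x_1,x_2,\cdot,\cdot)$.

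In expectation, at least $0.4(d-1)$ neighboring pairs therefore contribute $c_1^2$ each. Every coordinate belongs to at most two pairs, and the lemma follows. ∎

It suffices to prove that every sequence of sample sizes has a subsequence along which the assertions of Theorem 3 hold.

*Step 1: limiting priors.* Let $j_n=\lfloor\log_2N\rfloor$ and $u_n=\epsilon^22^{j_n}$. Choose priors $F_j^{(n)}$ that attain $V_n(p)$ up to $o(u_n)$. By (12), we can pass to a subsequence along which $\epsilon2^{j_n(\alpha+1/2)}\to c_*>0$ and $F^{(n)}_{j_n+i}\to F_i$ weakly for every $i\in\mathbb Z$. Then (13) and Fatou's lemma give
$$V_n(p)/u_n\to V:=\sum_i2^ib(F_i)<\infty,\qquad\big\|(c_*2^{i(\alpha+1/2)}|F_i|_p)_i\big\|_q\le M .$$
A fixed small two-point prior at level $j_n$ is feasible, so $V>0$.

Let $F_{i,m}$ be the law of $(1-1/m)\mu I(|\mu|\le m)$ for $\mu\sim F_i$. Place $F_{i,m}$ at level $j_n+i$ for $|i|\le m$, and zero elsewhere. This choice is feasible for large $n$. The same construction applies to any family obeying the limiting constraint. Hence $b(F_i)=\beta_p(|F_i|_p)$ for each $i$, since otherwise $V$ could be exceeded.

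Let $\Pi_m$ draw the coordinates of $\mu_{j_n+i}$ independently from $F_{i,m}$ for $|i|\le m$, with all other coefficients zero. By the law of large numbers, $\Pi_m(B)\to1$ as $n\to\infty$.

*Step 2: the lower bound for $R^*(B)$.* Under $\Pi_m$, the standardized data have the form $A\mu+z$. By (11), $\|A\|\le t_n:=1+C_mN/n$. Such data can be generated from $t_n\mu+z'$, with $z'$ standard normal, by applying $A/t_n$ and adding independent Gaussian noise. By continuity of $b$, the Bayes risk is therefore at least
$$u_n\Big\{\sum_{|i|\le m}2^ib(F_{i,m})-o(1)\Big\}.$$
Estimates of these coordinates may be clipped to $[-m,m]$, and all others set to zero. The complement of $B$ then contributes $o(u_n)$. Letting $m\to\infty$ gives $\liminf R^*(B)/u_n\ge V$.

*Step 3: the upper bound for $R^*(B)$.* We use the following consequence of Zhang (2005, Theorem 3.1). There are estimators of a $d$-dimensional normal mean with total risk at most $d\,b(G)+o(d)$, where $G$ is the empirical distribution of the means. The bound is uniform when $|G|_{p\wedge2}$ is bounded.

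Use these estimators at the levels $|j-j_n|\le m$, and SureBlock at the others. At the central levels $2^{-j}\|\tilde\mu_j-\mu_j\|^2\to0$ uniformly over $B$. By tightness and continuity of $b$, their risk is at most
$$\epsilon^2\sum_j2^jb(G_j)+o(u_n)\le V_n(p)+o(u_n).$$
By (13) and (14), the remaining risk is at most $u_n\{C2^{-m(\kappa\wedge1)}+o(1)\}$. Letting $m\to\infty$ proves that $R^*(B)\sim V_n(p)$.

*Step 4: parts (i) and (ii).* By Theorem 2(a), we may replace $\bar R(B)$ by $\sup_BR_o$. If $p<2$, Proposition 2 gives $\mathcal R(\mu_j)\le2\cdot2^j\beta_p(|G_j|_p)$. Summing over $j$ proves (ii).

If $p\ge2$, then (5) and concavity give $\mathcal R(\mu_j)\le2^j\beta_2(|G_j|_p)+C2^{j/2}$. Use this for $2^j\le N^{3/2}$ and (13) beyond. We obtain $\sup_BR_o\le V_n(2)+o(u_n)$.

For the reverse inequality, we show that on a single block no threshold beats the best linear rule. Let $w^*(S)=E[\langle\theta,x\rangle\mid S]/S$. With $t=\|\theta\|\sqrt S$, integration over the sphere gives
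$$w^*(S)=\|\theta\|^2\frac{I_{\ell/2}(t)}{t\,I_{\ell/2-1}(t)},$$
where $I_\nu$ is the modified Bessel function. The ratio of the $k$th terms of the two positive series is $1/(\ell+2k)$, which decreases in $k$. Hence $w^*$ is nonincreasing.

Up to a term not involving $w$, the risk of $w(S)x$ is $E[S(w-w^*)^2]$. The James–Stein factor $w$ is nondecreasing. So $w$ and $w^*$ have nonpositive covariance under the size-biased law of $S$. Replacing $w$ by its mean under this law cannot increase the risk. The risk is therefore at least $\ell\|\theta\|^2/(\ell+\|\theta\|^2)$.

Taking all coordinates of $\mu_j$ equal to $\eta_j$ now gives $\sup_BR_o\ge V_n(2)$. Finally, $\beta_\infty(\eta)$ is the minimax risk for a normal mean in $[-\eta,\eta]$. Donoho, Liu and MacGibbon (1990) proved that $\beta_2\le1.25\beta_\infty$. Since $\beta_\infty\le\beta_p$, part (i) follows.

*Step 5: part (iii).* Under $\Pi_m$, let $j=j_n+i$ with $|i|\le m$, and let $x=\mu_j+z$. Theorem 1(a) and the orthogonality property of the posterior mean give
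$$E\mathcal R(\mu_j)\ge2^jb(F_{i,m})+E\sum_k\{\hat\theta^S_k-\delta_{F_{i,m}}(x_k)\}^2-o(2^j).$$
Choose $i_0$ with $b(F_{i_0})>0$, and apply Lemma 6 at that level. Since $\mathcal R(\mu_j)\le2^j$ and $\Pi_m(B)\to1$, we obtain
$$\liminf_n\ \sup_BR_o/u_n\ge\sum_{|i|\le m}2^ib(F_{i,m})+c2^{i_0}$$
for all large $m$, with $c$ independent of $m$. The right side tends to $V+c2^{i_0}>V$. ∎

### 5.6. Proof of Theorem 4

Let $\tilde f$ be the truncation of $f$ to the levels $j<J$, and take $s=1$. Then $\Delta^2\le Cn2^{-2J\alpha'}\to0$, which replaces Lemma 5. The term $J^3$ in (14) is still $O(N^{1-c})$, and the map $A$ in Step 2 is an isometry. Apart from Lemma 5, the proofs of Theorem 2(a), (b) and Theorem 3 used (3) only through $\kappa>0$. This is equivalent to $\alpha>(1/p-1/2)_+$. ∎
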